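# A direct proof of Kath's classification of indefinite extrinsic symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kath parametrised the full extrinsic symmetric triples without simple ideals by a quadratic cohomology set. From this she derived the classification of Lorentzian extrinsic symmetric spaces, full or not. We give short, self-contained proofs of both results. The parametrisation is read off from a single three-form. The Lorentzian classification is obtained independently of it, from two quadratic relations between two self-adjoint operators on a Euclidean space.

## 1 Introduction

A non-degenerate submanifold of a pseudo-Euclidean space is extrinsic symmetric if the reflections in its affine normal spaces preserve it. By [K1], such submanifolds are encoded by Lie algebras with additional structure. One obtains full extrinsic symmetric triples if the affine span of the submanifold is non-degenerate, and full weak triples in general. Naitoh [N] listed the semisimple ones. For the remaining ones, Kath [K2] proved three theorems:

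- a parametrisation by quadratic cohomology in arbitrary signature;
- a list of the indecomposable full triples of Lorentz type;
- a description of the full weak triples of Lorentz type.

These are Theorems 4.5, 5.6 and 5.33 of the arXiv version. We prove them as Theorems 4.3, 5.5 and 5.9.

In [K2] the first theorem is deduced from the theory of Kath and Olbrich [KO1, KO2, KO3]. We keep their objects and their plan, and here our gain is one of economy. Writing the bracket as a three-form, as in [PU], reduces the classification of extensions to two short computations. A third gives both directions of the criterion for fullness.

For the Lorentzian theorems we take a different route. The proof in [K2] uses the first theorem, a nilpotency theorem for solvable pseudo-Hermitian symmetric spaces, a classification of modules, and cohomology sets computed in [KO1]. It then determines derivations and automorphisms separately for each quotient Lie algebra. We need none of these steps. The tangent space carries a triple product with an invariant null line $\mathbb Rp$. On the Euclidean space $p^\perp/\mathbb Rp$ this product induces self-adjoint operators $A,S$ with
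$$S^2=2A^2-\kappa A,\qquad AS+SA=2\kappa S$$
for a constant $\kappa$. The integers in Kath's list are the multiplicities of their joint eigenvalues, and her real parameter is essentially the squared length of a tripotent. The same normal form describes the weak triples.

From Lie theory we use the theorems of Engel, Weyl and Levi. We also use that $[\mathfrak g,\mathfrak r]$ consists of ad-nilpotent elements, where $\mathfrak r$ is the solvable radical of $\mathfrak g$ [B, §5.3]. No result of [K2] or [KO1, KO2, KO3] is assumed.

## 2 Extrinsic symmetric triples

All spaces are real and finite-dimensional. An *$h$-grading* is a pair $\Phi=(D,\theta)$ of linear maps with $D^3=-D$, $\theta^2=1$ and $D\theta=-\theta D$. On a Lie algebra, $D$ must be a derivation and $\theta$ an automorphism. If there is an inner product, $D$ must be skew and $\theta$ isometric.

We put $\mathfrak g^+=\ker D$ and $\mathfrak g^-=\operatorname{im}D$. We write $\mathfrak g_\pm$ for the eigenspaces of $\theta$, and $\mathfrak g_-^-$ etc. for the intersections. Equivariance refers to the compact group generated by $\theta$ and the maps $e^{tD}$. In particular, $\Phi$-invariant subspaces have $\Phi$-invariant complements.

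**Definition 2.1.** A *full extrinsic symmetric triple*, or *full triple*, is a metric Lie algebra $\mathfrak g$ with an $h$-grading such that $[\mathfrak g^-,\mathfrak g^-]=\mathfrak g^+$. Here *metric* means that $\mathfrak g$ has a non-degenerate ad-invariant inner product.

In a *weak triple* the inner product may degenerate on $\mathfrak g^+_-$, and only $[\mathfrak g_+^-,\mathfrak g_+^-]=\mathfrak g_+^+$ is required. It is *full* if $[\mathfrak g^-,\mathfrak g^-]=\mathfrak g^+$.

A triple is of *Riemannian* or *Lorentz type* if its tangent space $T:=\mathfrak g_-^-$ has index $0$ or $1$, respectively. It is *decomposable* if it is a direct sum of two non-zero triples.

In an $h$-graded metric Lie algebra, the centraliser $\mathfrak c$ of $\mathfrak g^-$ in $\mathfrak g^+$ is an ideal. By invariance,
$$\mathfrak c=\mathfrak g^+\cap[\mathfrak g^-,\mathfrak g^-]^\perp .$$
Thus fullness means that $\mathfrak g^+$ acts faithfully on $\mathfrak g^-$.

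**Lemma 2.2.** *A full triple is the direct sum of a semisimple one and one without simple ideals. In a Lie algebra $\mathfrak g$ without simple ideals, every ideal that is a semisimple $\mathfrak g$-module is abelian.*

*Proof.* The sum $\mathfrak s$ of the simple ideals is $\Phi$-invariant. The ideal $\mathfrak s\cap\mathfrak s^\perp$ is semisimple, and it is abelian because it is isotropic. Hence $\mathfrak g=\mathfrak s\oplus\mathfrak s^\perp$. For the second claim, minimal ideals are simple or abelian, and distinct ones commute. ∎

## 3 Quadratic extensions and their three-forms

Let $\mathfrak l$ be an $h$-graded Lie algebra. An *orthogonal module* is an $h$-graded pseudo-Euclidean space $\mathfrak a$ with an equivariant representation $\rho:\mathfrak l\to\mathfrak{so}(\mathfrak a)$. An isomorphism of pairs $(\mathfrak l,\mathfrak a)$ consists of an equivariant Lie algebra isomorphism and a compatible equivariant isometry. Let $G_{\mathfrak l,\mathfrak a}$ be the automorphism group of the pair.

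All cochains in this section are $\Phi$-invariant. A *quadratic cocycle* is a pair $(\alpha,\gamma)\in C^2(\mathfrak l,\mathfrak a)\oplus C^3(\mathfrak l)$ with $d\alpha=0$ and $d\gamma=\frac12\langle\alpha\wedge\alpha\rangle$. The set $\mathcal H^2_Q(\mathfrak l,\Phi,\mathfrak a)$ consists of the cocycles modulo
$$(\alpha,\gamma)\sim\big(\alpha+d\tau,\ \gamma+d\sigma+\langle(\alpha+\tfrac12d\tau)\wedge\tau\rangle\big),\qquad \tau\in C^1(\mathfrak l,\mathfrak a),\ \sigma\in C^2(\mathfrak l).\tag{1}$$

Give $\mathfrak d=\mathfrak l^*\oplus\mathfrak a\oplus\mathfrak l$ the induced $h$-grading, and the inner product formed from that of $\mathfrak a$ and the dual pairing. Define a bracket by $\langle[u,v],w\rangle=\omega(u,v,w)$, where the three-form $\omega$ has only the components
$$\begin{aligned}\omega(X_1,X_2,\zeta)&=\zeta([X_1,X_2]_{\mathfrak l}),&\omega(X,a_1,a_2)&=\langle\rho(X)a_1,a_2\rangle,\\ \omega(X_1,X_2,a)&=\langle\alpha(X_1,X_2),a\rangle,&\omega(X_1,X_2,X_3)&=\gamma(X_1,X_2,X_3).\end{aligned}\tag{2}$$
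Here $X,X_i\in\mathfrak l$, $a,a_i\in\mathfrak a$ and $\zeta\in\mathfrak l^*$.

**Lemma 3.1.** *This is a Lie bracket if and only if $(\alpha,\gamma)$ is a quadratic cocycle.*

*Proof.* The Jacobi identity is the vanishing of the four-form
$$\Omega(u,v,w,z)=\langle[u,v],[w,z]\rangle+\langle[v,w],[u,z]\rangle+\langle[w,u],[v,z]\rangle .$$
Give $\mathfrak l,\mathfrak a,\mathfrak l^*$ the weights $1,0,-1$. Then $\omega$ vanishes in total weight $\le0$, so $\Omega$ vanishes in total weight $\le1$. Four components remain. The components $(X_1,X_2,X_3,\zeta)$ and $(X_1,X_2,a_1,a_2)$ vanish because $\mathfrak l$ is a Lie algebra and $\rho$ is a representation. The other two are
$$\Omega(X_1,X_2,X_3,a)=-\langle d\alpha(X_1,X_2,X_3),a\rangle,\qquad \Omega|_{\mathfrak l}=\tfrac12\langle\alpha\wedge\alpha\rangle-d\gamma .\qquad∎$$

The resulting metric Lie algebra is the *quadratic extension* $\mathfrak d_{\alpha,\gamma}(\mathfrak l,\Phi,\mathfrak a)$. It has no simple ideals. Indeed, a simple ideal would commute with the solvable ideal $\mathfrak l^*\oplus\mathfrak a$. Being perfect, it would be orthogonal to that ideal and so lie in the abelian ideal $\mathfrak l^*$.

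**Proposition 3.2.** *Let $\mathfrak g$ be an $h$-graded metric Lie algebra, and $\mathfrak i$ a $\Phi$-invariant isotropic ideal with $\mathfrak a=\mathfrak i^\perp/\mathfrak i$ abelian. Put $\mathfrak l=\mathfrak g/\mathfrak i^\perp$. Each equivariant section $s:\mathfrak l\to\mathfrak g$ with isotropic image identifies $\mathfrak g$ with some $\mathfrak d_{\alpha,\gamma}(\mathfrak l,\Phi,\mathfrak a)$. Such sections exist, and their cocycles form exactly one cohomology class.*

*Proof.* We have $\mathfrak i\cong\mathfrak l^*$. From any equivariant section $s_0$ we get an isotropic one, $s(X)=s_0X-\frac12\langle s_0X,s_0\,\cdot\,\rangle$. Identify $\mathfrak a$ with $(\mathfrak i\oplus s\mathfrak l)^\perp$. Since $[\mathfrak i,\mathfrak i^\perp]=0$ and $[\mathfrak i^\perp,\mathfrak i^\perp]\subset\mathfrak i$, the three-form of $\mathfrak g$ has the shape (2), with
$$\alpha(X_1,X_2)=[sX_1,sX_2]-s[X_1,X_2]\bmod\mathfrak i,\qquad\gamma=s^*\omega .$$
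The other isotropic equivariant sections are exactly the maps
$$s'X=sX+\tau X+\sigma(X,\cdot)-\tfrac12\langle\tau X,\tau\,\cdot\,\rangle$$
with $\tau,\sigma$ as in (1). Substitution gives $\alpha'=\alpha+d\tau$. It also shows that $(\gamma'-\gamma)(X_1,X_2,X_3)$ is the cyclic sum of
$$\sigma(X_3,[X_1,X_2])+\langle\alpha(X_1,X_2),\tau X_3\rangle+\langle\rho(X_1)\tau X_2,\tau X_3\rangle-\tfrac12\langle\tau[X_1,X_2],\tau X_3\rangle .$$
This sum is $d\sigma+\langle\alpha\wedge\tau\rangle+\frac12\langle d\tau\wedge\tau\rangle$, as in (1). ∎

## 4 Structure theory in arbitrary signature

Put $R_0=\mathfrak g$, and let $R_{k+1}\subset R_k$ be the smallest ideal for which $R_k/R_{k+1}$ is a semisimple $\mathfrak g$-module. The *canonical ideal*
$$\mathfrak i(\mathfrak g)=\sum_{k\ge1}R_k\cap R_k^\perp$$
and the following lemma are due to Kath and Olbrich [KO1], who credit the idea to Bérard-Bergery.

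**Lemma 4.1.** *Let $\mathfrak g$ be an $h$-graded metric Lie algebra without simple ideals, and put $\mathfrak i=\mathfrak i(\mathfrak g)$. Then $\mathfrak i$ is $\Phi$-invariant and isotropic, and $\mathfrak i^\perp$ contains all minimal ideals. The quotient $\mathfrak i^\perp/\mathfrak i$ is abelian and is a semisimple $\mathfrak g$-module.*

*Proof.* The $R_k$ decrease and are preserved by all automorphisms, so $\mathfrak i$ is isotropic and $\Phi$-invariant. The ideal $R_1^\perp\cong(\mathfrak g/R_1)^*$ is the sum of all minimal ideals. It lies in $\mathfrak i^\perp$ because $\mathfrak i\subset R_1$.

We claim that $\mathfrak i^\perp=\bigcap_j(R_j+R_j^\perp)$ is the sum of the ideals $M_k=R_k\cap R_{k+1}^\perp$, $k\ge0$. Each $M_k$ lies in $R_j$ for $j\le k$ and in $R_j^\perp$ for $j>k$, hence in $\mathfrak i^\perp$. Conversely, write $u\in\mathfrak i^\perp\cap R_k$ as $u'+u''$ with $u'\in R_{k+1}^\perp$ and $u''\in R_{k+1}$. Then $u'\in M_k$ and $u''\in\mathfrak i^\perp\cap R_{k+1}$, and the claim follows by induction.

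Since $M_k\cap R_{k+1}\subset\mathfrak i$, the image of $M_k$ in $\mathfrak g/\mathfrak i$ is a subquotient of $R_k/R_{k+1}$. So $\mathfrak i^\perp/\mathfrak i$ is a semisimple module. It is solvable, because $M_0$ is abelian by Lemma 2.2 and $M_k\subset R_1\subset\mathfrak r$ for $k\ge1$. A solvable sum of minimal ideals is abelian. ∎

A cocycle is *balanced* if $\mathfrak i(\mathfrak d_{\alpha,\gamma})=\mathfrak l^*$. By Proposition 3.2 this depends only on its class. For a semisimple module we have the orthogonal decomposition $\mathfrak a=\mathfrak a^{\mathfrak l}\oplus\rho(\mathfrak l)\mathfrak a$. Let $\alpha_0$ be the component of $\alpha$ in $\mathfrak a^{\mathfrak l}$, and let $K$ be the kernel of the bracket $\Lambda^2\mathfrak l^-\to\mathfrak l^+$.

**Lemma 4.2.** *A balanced extension $\mathfrak d$ is full if and only if*
$$(T_1)\quad[\mathfrak l^-,\mathfrak l^-]=\mathfrak l^+\qquad\text{and}\qquad(T_2)\quad\alpha_0(K)=(\mathfrak a^{\mathfrak l})^+ .$$

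*Proof.* Condition $(T_1)$ is necessary because $\mathfrak l$ is a quotient of $\mathfrak d$, so assume it. If the ideal $\mathfrak c$ of Section 2 is non-zero, it contains a minimal ideal. It then meets $\mathfrak l^*\oplus\mathfrak a$ by Lemma 4.1.

By (2), an element $\zeta+a\in(\mathfrak l^*\oplus\mathfrak a)^+$ is orthogonal to $[\mathfrak d^-,\mathfrak d^-]$ exactly when
$$\rho(\mathfrak l^-)a=0,\qquad\zeta([X_1,X_2])+\langle\alpha(X_1,X_2),a\rangle=0\quad(X_1,X_2\in\mathfrak l^-).$$
By $(T_1)$, the first equation means $a\in\mathfrak a^{\mathfrak l}$. The second has at most one solution $\zeta$, and has one exactly when $a\perp\alpha_0(K)$. Hence $\mathfrak c=0$ if and only if the orthogonal complement of $\alpha_0(K)$ in the non-degenerate space $(\mathfrak a^{\mathfrak l})^+$ is zero. ∎

Let $\mathcal H^2_Q(\mathfrak l,\Phi,\mathfrak a)_\sharp$ be the set of balanced classes satisfying $(T_2)$.

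**Theorem 4.3** (Kath). *Let $(\mathfrak l,\mathfrak a)$ run through representatives of the isomorphism classes of $h$-graded pairs in which $\mathfrak l$ satisfies $(T_1)$ and $\mathfrak a$ is semisimple. Then $(\alpha,\gamma)\mapsto\mathfrak d_{\alpha,\gamma}(\mathfrak l,\Phi,\mathfrak a)$ induces a bijection from*
$$\coprod_{(\mathfrak l,\mathfrak a)}\mathcal H^2_Q(\mathfrak l,\Phi,\mathfrak a)_\sharp\big/G_{\mathfrak l,\mathfrak a}$$
*onto the set of isomorphism classes of full triples without simple ideals.*

*Proof.* An isomorphism of pairs transports the data (2), and so induces an isomorphism of extensions. With Proposition 3.2 and Lemma 4.2, this shows that the map is well defined. It is surjective by Lemma 4.1, Proposition 3.2 and Lemma 4.2.

An isomorphism of balanced extensions preserves $\mathfrak l^*=\mathfrak i(\mathfrak d)$, so it induces an isomorphism of pairs. It also carries isotropic equivariant sections to such sections. By Proposition 3.2 the two classes lie in one orbit. ∎

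## 5 Classification in Lorentz signature

### 5.1 Earlier work

Jordan triple products were introduced into this subject by Ferus [F]; see also Backes and Reckziegel [BR] and, for indefinite metrics, Naitoh [N]. The decomposition (11) below is an instance of the Peirce decomposition [L]. We derive it directly. Passing to $p^\perp/\mathbb Rp$ is familiar from the theory of Lorentzian symmetric spaces [CW].

Kath [K2] mentions a second route to her list: classify the involutions of the pseudo-Hermitian triples of index two determined in [KO2]. That route also starts from quadratic cohomology. Below, quadratic extensions serve only to name the examples.

### 5.2 The triple product

Let $\mathfrak g$ be a full triple, so that $\mathfrak g^-=T\oplus DT$. Since $D$ kills $[\mathfrak g^-,\mathfrak g^-]$, the map $h(x,y)=[Dx,y]$ is symmetric on $T$, and $[Dx,Dy]=[x,y]$. For $x,y,z,w\in T$ put
$$L(x,y)z=\{x\,y\,z\}=D[h(x,y),z]-[[x,y],z]\in T,$$
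$$Q(x,y,z,w)=\langle\{x\,y\,z\},w\rangle=\langle h(x,y),h(z,w)\rangle-\langle[x,y],[z,w]\rangle .$$
The vectors $x^\pm=x\mp iDx\in\mathfrak g_{\mathbb C}$ have $D$-eigenvalues $\pm i$. Hence $[x^+,z^+]=0$. Moreover $[x^+,y^-]=2[x,y]-2i\,h(x,y)$, which gives
$$[[x^+,y^-],z^+]=-2\{x\,y\,z\}^+,\qquad[[x^+,y^-],z^-]=2\{y\,x\,z\}^- .\tag{3}$$
So the product is symmetric in $x$ and $z$, and
$$Q(x,y,z,w)=Q(z,y,x,w)=Q(y,x,w,z)=Q(z,w,x,y).\tag{4}$$
These symmetries permute the four slots transitively, and $L(x,y)^*=L(y,x)$. Applying the derivation $\operatorname{ad}[a^+,b^-]$ to the first equation of (3) yields the Jordan identity
$$[L(a,b),L(x,y)]=L(\{a\,b\,x\},y)-L(x,\{b\,a\,y\}).\tag{5}$$
Let $N=\{x\in T\mid Q(x,\cdot,\cdot,\cdot)=0\}$. By (4), this is the common kernel of the operators $L(x,y)$.

**Lemma 5.1.** *Isometries of tangent spaces that preserve $Q$ extend uniquely to isomorphisms of full triples. If $F\subset N$ is non-degenerate, then $F\oplus DF$ is an abelian direct summand of $\mathfrak g$.*

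*Proof.* The operators $\operatorname{ad}[x,y]$ and $\operatorname{ad}h(x,y)$ commute with $D$. On $T$ they satisfy
$$2\operatorname{ad}[x,y]=L(y,x)-L(x,y),\qquad 2D\operatorname{ad}h(x,y)=L(x,y)+L(y,x).$$
They span $\mathfrak g^+$, which acts faithfully on $\mathfrak g^-$. So $L$ determines $\mathfrak g^+\subset\operatorname{End}(\mathfrak g^-)$ and all brackets. The inner product on $\mathfrak g^+$ is then determined by invariance. The same formulas show that $N\oplus DN$ is central. ∎

### 5.3 Full triples without simple ideals

**Proposition 5.2.** *Let $\mathfrak g$ be a full triple without simple ideals. If $T$ is Euclidean, then $\mathfrak g$ is abelian. If $T$ is Lorentzian and $\mathfrak g$ is not abelian, there are a null vector $p\neq0$ and $\kappa\in\mathbb R$ such that, with $\xi=\langle p,\cdot\rangle$,*
$$Q(p,y,z,w)=\kappa\,\xi(y)\xi(z)\xi(w),\tag{6}$$
$$Q=0\ \text{ whenever three arguments lie in }p^\perp .\tag{7}$$
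*If $\mathfrak g$ is solvable, then $\kappa=0$ and every $L(x,y)$ acts as zero on $E:=p^\perp/\mathbb Rp$. Otherwise $\kappa\ne0$ and $\mathbb Rp=T\cap\mathfrak r^\perp$.*

*Proof.* We make two observations.

First, $\mathfrak r^\perp\cong(\mathfrak g/\mathfrak r)^*$ is a semisimple module. By Lemma 2.2 it lies in $\mathfrak r$, so it is isotropic. By $\Phi$-invariance, $T\cap\mathfrak r^\perp$ is the orthogonal complement of $T\cap\mathfrak r$ in $T$.

Second, by (3), every linear combination of operators $L(x,y)$ and $L(y,x)$ with $x\in T\cap\mathfrak r$ is nilpotent, since it comes from $[\mathfrak g,\mathfrak r]_{\mathbb C}$. In particular, the self-adjoint and skew parts of such an $L(x,y)$ are nilpotent, so they vanish on a Euclidean space.

If $T$ is Euclidean, then $T\subset\mathfrak r$ and $L=0$, so $\mathfrak g$ is abelian. Now let $T$ be Lorentzian and $L\ne0$.

Suppose $\mathfrak g$ is solvable. By (5), the $L(x,y)$ span a Lie algebra of nilpotent operators, which preserves $N^\perp\neq0$. Engel's theorem gives a non-zero $p\in N\cap N^\perp$. This vector is null, and (6) holds with $\kappa=0$.

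Suppose $\mathfrak g$ is not solvable. Since $T\oplus DT$ generates $\mathfrak g$, we have $T\not\subset\mathfrak r$. Thus $T\cap\mathfrak r^\perp$ is a null line $\mathbb Rp$, and $T\cap\mathfrak r=p^\perp$. As $\mathfrak r^\perp$ is a $\Phi$-invariant ideal, $\{p\,y\,z\}$ and $\{y\,p\,z\}$ lie in $\mathbb Rp$. By (4), $Q(p,y,z,w)$ vanishes as soon as one of $y,z,w$ lies in $p^\perp$. This is (6).

To see that $\kappa\neq0$ in this case, choose $q\in T$ with $\xi(q)=1$. The images of $q$ and $Dq$ generate $\mathfrak g/\mathfrak r$, and $D[h(q,q),q]=\{q\,q\,q\}\in\kappa q+p^\perp$. If $\kappa$ were zero, $\mathfrak g/\mathfrak r$ would be nilpotent, which is absurd.

In both cases the $L(x,y)$ preserve $\mathbb Rp$ and $p^\perp$, so they act on the Euclidean space $E$. By the second observation, $L(x,y)$ acts there as zero if $x\in\mathfrak r$. Since $p^\perp\subset\mathfrak r$, this and (4) give (7). ∎

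Let $\mathfrak g$ be non-abelian and of Lorentz type, without simple ideals. Choose $q$ with $\xi(q)=1$. The maps
$$Ax=\{q\,q\,x\},\qquad Sx=\{q\,x\,q\}$$
induce self-adjoint operators on $E$, which by (7) do not depend on $q$. Write $\{q\,q\,q\}=\kappa q+y_0$ with $y_0\in p^\perp$.

**Lemma 5.3.** *On $E$ we have*
$$S^2=2A^2-\kappa A,\qquad AS+SA=2\kappa S,\qquad Ay_0=Sy_0 .\tag{8}$$

*Proof.* Let $x\in p^\perp$. Insert the quadruples $(x,q,q,q)$, $(q,q,q,x)$ and $(q,q,q,q)$ in (5), and apply both sides to $q$. By (7), a triple product with two factors in $p^\perp$ lies in $\mathbb Rp$. Modulo $\mathbb Rp$ we therefore obtain
$$\kappa Ax-A^2x=A^2x-S^2x,\qquad ASx-\kappa Sx=\kappa Sx-SAx,\qquad0=Ay_0-Sy_0.\qquad∎$$

**The solvable case.** Here $A=0$. Then $S^2=0$, and so $S=0$. Hence $Q$ vanishes whenever two arguments lie in $p^\perp$. It follows that
$$Q(x,y,z,w)=\langle v,x\rangle\xi(y)\xi(z)\xi(w)+\dots+\xi(x)\xi(y)\xi(z)\langle v,w\rangle,\tag{9}$$
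with one term for each slot. The vector $v$ is defined by $\langle v,x\rangle=Q(x,q,q,q)$ for $x\in p^\perp$ and $4\langle v,q\rangle=Q(q,q,q,q)$. It is non-zero and lies in $p^\perp$.

Replacing $p$ by $\lambda p$ replaces $v$ by $\lambda^{-3}v$. We can thus arrange that
$$v=p,\qquad v=-p,\qquad\text{or}\qquad\langle v,v\rangle=1.\tag{10}$$
Choose $q$ null, and orthogonal to $v$ in the third case. Put $F=\{p,q,v\}^\perp$. Then $N=\{p,v\}^\perp=\mathbb Rp\oplus F$.

The three cases are distinguished by the codimension of $N$ and the sign of $Q(x,x,x,x)$. By Lemma 5.1, the case in (10) and $\dim F$ classify $\mathfrak g$.

**The non-solvable case.** Scale $p$ so that $\kappa=4\varepsilon$ with $\varepsilon=\pm1$. This determines $p$ up to sign, so $\varepsilon$, $A$ and $S$ are invariants of $\mathfrak g$.

By (8), $S$ maps the $a$-eigenspace of $A$ to the $(2\kappa-a)$-eigenspace, and $S^2=a(2a-\kappa)$ on the former. If $a\in\{0,\kappa/2\}$, then $S$ vanishes there. Otherwise $S$ is injective there. As $S$ commutes with $S^2$, we then get $a(2a-\kappa)=(2\kappa-a)(3\kappa-2a)$, that is, $a=\kappa$. Therefore $E$ is the orthogonal sum of four joint eigenspaces:
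$$\begin{array}{c|cccc}&V&\hat V&W&F\\\hline A&\kappa&\kappa&\kappa/2&0\\ S&-\kappa&\kappa&0&0\end{array}\tag{11}$$
Let $k,l,m$ be the dimensions of $V,\hat V,W$.

**Lemma 5.4.** *There is $e\in T$ with $\xi(e)=1$ and $\{e\,e\,e\}=\kappa e$. The number $c:=-\frac14\langle e,e\rangle$ does not depend on its choice.*

*Proof.* For $e=q+x$ with $x\in p^\perp$, condition (7) gives
$$\{e\,e\,e\}-\kappa e=y_0+2\{q\,q\,x\}+\{q\,x\,q\}-\kappa x+\langle(2A+S)x,x\rangle p.\tag{12}$$
By (8), the class of $y_0$ lies in $\ker(A-S)=\hat V\oplus F$, where $2A+S-\kappa$ is invertible. So we can choose $x$ to make the right side of (12) a multiple of $p$. Adding $tp$ to $x$ changes it by $2\kappa tp$, so we can make it zero.

Now take $q=e$ and identify $E$ with $\{e,p\}^\perp$. The self-adjoint maps $\{e\,e\,\cdot\}$ and $\{e\cdot e\}$ multiply $e$ and $p$ by $\kappa$, so they preserve $E$. By (12), any other solution $e+x+tp$ with $x\in E$ satisfies $(2A+S)x=\kappa x$ and $2t+\langle x,x\rangle=0$. It therefore has the same squared length as $e$. ∎

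On $T=\mathbb Re\oplus\mathbb Rp\oplus E$, the form $Q$ is now given by (4), (6), (7) and
$$Q(e,e,e,e)=-4\kappa c,\quad Q(x,e,e,e)=0,\quad Q(e,e,x,y)=\langle Ax,y\rangle,\quad Q(e,x,e,y)=\langle Sx,y\rangle\tag{13}$$
for $x,y\in E$. Hence $N=F$. By Lemma 5.1, the invariants $\varepsilon,k,l,m,c$ and $\dim F$ classify $\mathfrak g$.

It remains to realise these normal forms. Let $\mathfrak l_\varepsilon$ have the brackets
$$[H,X]=2Y,\qquad[H,Y]=-2\varepsilon X,\qquad[X,Y]=2H,$$
so that $\mathfrak l_1=\mathfrak{su}(2)$ and $\mathfrak l_{-1}=\mathfrak{sl}(2,\mathbb R)$. Put $D=\frac12\operatorname{ad}X$, and let $\theta$ fix $H$ and negate $X,Y$.

Let $\mathfrak a_3$ and $\hat{\mathfrak a}_3$ be the adjoint module, with $-\varepsilon$ times the Killing form and with the $h$-gradings $(D,-\theta)$ and $(D,\theta)$, respectively. Let $\mathfrak a_4=\mathbb C^2$, with the quadratic form $\varepsilon|z_1|^2+|z_2|^2$, with complex conjugation as $\theta$, and with
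$$D=\begin{pmatrix}0&0\\0&i\end{pmatrix},\quad\rho(X)=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\quad\rho(Y)=\begin{pmatrix}0&-i\varepsilon\\-i&0\end{pmatrix},\quad\rho(H)=\begin{pmatrix}0&-\varepsilon\\1&0\end{pmatrix}.$$
The basis $(1,0),(0,1),(i,0),(0,-i)$ identifies this with the module $\mathfrak a_4$ of [K2].

**Theorem 5.5** (Kath). *Up to isomorphism, the non-semisimple indecomposable full triples of Lorentz type are the following extensions $\mathfrak d_{\alpha,\gamma}(\mathfrak l,\Phi,\mathfrak a)$. No two of them are isomorphic.*

1. *$\mathfrak l=0$, and $\mathfrak a=\mathfrak a^-$ is a negative definite plane.*
2. *$\mathfrak l=\operatorname{span}\{X,Y\}$ is abelian, with $X\in\mathfrak l_+^-$ and $Y=DX$. The module $\mathfrak a=\mathfrak a_-^+=\mathbb Ra$ is trivial, with $\langle a,a\rangle=1$ or $-1$. Moreover $\alpha(X,Y)=a$ and $\gamma=0$.*
3. *$\mathfrak l$ is the Heisenberg algebra $[X,Y]=Z$, with $X\in\mathfrak l_+^-$ and $Y=DX$. The module $\mathfrak a$ is a trivial Euclidean plane with orthonormal basis $a_1\in\mathfrak a_-^-$, $a_2=Da_1$. Moreover $\alpha(X,Z)=a_1$, $\alpha(Y,Z)=a_2$, $\alpha(X,Y)=0$ and $\gamma=0$.*
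4. *$\mathfrak l=\mathfrak{su}(2)$, $\mathfrak a=\mathfrak a_3^k\oplus\hat{\mathfrak a}_3^l\oplus\mathfrak a_4^m$, $\alpha=0$ and $\gamma(H,X,Y)=4c$, where $k,l,m\ge0$ and $c\in\mathbb R$.*
5. *The same data with $\mathfrak l=\mathfrak{sl}(2,\mathbb R)$.*

*Every full triple of Lorentz type without simple ideals is isomorphic to $\mathfrak d\oplus\mathfrak a_0$, for a unique $\mathfrak d$ in this list and a unique abelian triple $\mathfrak a_0=F\oplus DF$ with $F$ Euclidean.*

*Proof.* By Lemma 2.2, a non-semisimple indecomposable triple has no simple ideals. If it is abelian, it is item 1. Otherwise it has one of the normal forms above, with $F=0$ by Lemma 5.1.

Conversely, a normal form with $F=0$ is indecomposable. A summand of Riemannian type would be abelian by Proposition 5.2, and would give a spacelike vector in $N$. It therefore suffices to show that items 2–5 realise each normal form with $F=0$ exactly once. The last assertion then follows from Lemma 5.1.

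The data in the list are cocycles, since $\dim\mathfrak l\le3$ and $\alpha(Z,Z)=0$. Let $\sigma_X,\sigma_Y,\dots$ denote dual bases. In items 2–5, $T=\mathbb R\sigma_Y\oplus\mathfrak a_-^-\oplus\mathbb RY$ is Lorentzian.

Items 2 and 3 are solvable. In item 2, $\mathfrak d^+$ is spanned by $[X,Y]=a$, so $\mathfrak d$ is full. We have $\dim T=2$ and $Q(Y,Y,Y,Y)=\langle a,a\rangle$, so $v=\pm p$ with the sign of $\langle a,a\rangle$.

In item 3, $\mathfrak d^+$ is spanned by $[X,Y]=Z$ and $[X,a_1]=-\sigma_Z$, so $\mathfrak d$ is full. If $v=\pm p$, all $L(x,y)$ would be proportional, forcing $\dim\mathfrak d^+=1$. Hence $v$ is spacelike, and $F=0$ because $\dim T=3$.

In items 4 and 5, fullness follows from
$$[H,\sigma_Y]=-2\sigma_X,\qquad\rho(\mathfrak l^-)\mathfrak a^-=\mathfrak a^+,\qquad h(Y,Y)=[H,Y]=-2\varepsilon X-4c\,\sigma_X .$$
Here $\mathfrak r^\perp=\mathfrak l^*$, so we take $p=\sigma_Y$ and $q=Y$. Then $\{Y\,Y\,Y\}=4\varepsilon Y+16\varepsilon c\,\sigma_Y$. Thus $\kappa=4\varepsilon$, and $e=Y-2c\,\sigma_Y$ has $\langle e,e\rangle=-4c$. On $E=\mathfrak a_-^-$,
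$$A=-2\varepsilon D\rho(X),\qquad S=\rho(Y)^2-D\rho(Y)\rho(H).$$
For $\mathfrak a_3$, $\hat{\mathfrak a}_3$ and $\mathfrak a_4$, the space $\mathfrak a_-^-$ is spanned by $H$, $Y$ and $(0,i)$, respectively. On these vectors $(A,S)$ equals $(\kappa,-\kappa)$, $(\kappa,\kappa)$ and $(\kappa/2,0)$. So the invariants are $\varepsilon,k,l,m,c$, and $F=0$. ∎

### 5.4 Weak triples

Let $\tilde{\mathfrak g}$ be a full weak triple, and let $R\subset\tilde{\mathfrak g}^+_-$ be the radical of its inner product. The ideal $R$ commutes with the generating subspace $\tilde{\mathfrak g}^-$, so it is central. The quotient $\mathfrak g=\tilde{\mathfrak g}/R$ is a full triple. A central extension of $\mathfrak g$ by $R$, with $D=0$, $\theta=-1$ and zero inner product on $R$, is called a *normal extension*.

If $\tilde{\mathfrak g}$ has no simple ideals, neither has $\mathfrak g$. Indeed, by Levi's theorem the preimage of a simple ideal would have a simple derived algebra. From now on let $\mathfrak g=\mathfrak d\oplus\mathfrak a_0$ be as in Theorem 5.5.

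Let $\mathcal C$ be the space of symmetric forms $b=\langle C\cdot,\cdot\rangle$ on $T$ with
$$C\{x\,y\,z\}=\{Cx\ y\ z\}-\{x\ Cy\ z\}+\{x\ y\ Cz\}.\tag{14}$$
Let $\mathcal I\subset\mathcal C$ be the subspace spanned by the operators $L(x,x)$. The next lemma rests on the usual identification of two-cocycles with skew derivations, which is also used in [K2].

**Lemma 5.6.** *Isomorphism classes of normal extensions of $\mathfrak g$ by $R$ correspond to the orbits of $\operatorname{Aut}(T,\langle\cdot,\cdot\rangle,Q)\times\mathrm{GL}(R)$ on $(\mathcal C/\mathcal I)\otimes R$.*

*Proof.* A $\Phi$-invariant complement of $R$ describes the extension by a $D$-invariant two-cocycle $\beta$ with $\theta^*\beta=-\beta$. Changing the complement adds $\lambda\circ[\cdot,\cdot]$ with $\lambda\in\operatorname{Hom}(\mathfrak g_-^+,R)$.

Each scalar component of $\beta$ has the form $\langle\varphi\cdot,\cdot\rangle$, where $\varphi$ is a skew derivation that commutes with $D$ and anticommutes with $\theta$. Such a $\varphi$ is determined by the self-adjoint operator $C=D\varphi|_T$, and $\varphi x^\pm=\mp i(Cx)^\pm$. By (3), condition (14) says that $\varphi|_{\mathfrak g^-}$ is a derivation of the product $[[u,v],w]$.

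Conversely, a skew map on $\mathfrak g^-$ with this property extends to a skew derivation of $\mathfrak g$, acting by commutator on $\mathfrak g^+\subset\operatorname{End}(\mathfrak g^-)$. The changes of complement correspond to $\varphi\in\operatorname{ad}\mathfrak g_-^+$, that is, to $\mathcal I$. Finally, isomorphisms of weak triples preserve $R$, and Lemma 5.1 identifies the automorphisms of $\mathfrak g$. ∎

We say that $b\in S^2(U,R)$ *splits* along an orthogonal decomposition $U=U'\oplus U''$ and a decomposition $R=R'\oplus R''$ if
$$U''\oplus R''\ne0,\qquad b(U',U')\subset R',\qquad b(U'',U'')\subset R'',\qquad b(U',U'')=0 .$$

**Lemma 5.7.** *A normal extension fails to be full and indecomposable if and only if some representative $b\in\mathcal C\otimes R$ splits along $T=T'\oplus T''$ and $R=R'\oplus R''$, with $T''$ a spacelike (possibly zero) subspace of $N$.*

*Proof.* If the extension is not full, a complement of $R\cap[\tilde{\mathfrak g}^-,\tilde{\mathfrak g}^-]$ in $R$ is a non-zero direct summand. So we only need to characterise decomposability.

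In a decomposition $\tilde{\mathfrak g}'\oplus\tilde{\mathfrak g}''$, one summand, say the second, is of Riemannian type. By Proposition 5.2 its quotient $\tilde{\mathfrak g}''/R''$ is abelian, so $T''\subset N$. A complement of $R$ adapted to the decomposition gives a split $b$.

Conversely, let $b$ split. Put $\mathfrak g''=T''\oplus DT''$ and $\mathfrak g'=\mathfrak g''^{\perp}$. The derivations attached to the $R'$-components of $b$ preserve $\mathfrak g'$ and kill $\mathfrak g''$. Those attached to the $R''$-components preserve $\mathfrak g''$ and kill $\mathfrak g'$. Hence $\beta$ splits, and so does the extension. ∎

**The abelian case.** Here $\mathcal C$ consists of all symmetric forms, $\mathcal I=0$, and the automorphism group is $\mathrm O(T)$.

**The solvable case.** By (14), $C$ preserves $N$, and hence $N\cap N^\perp=\mathbb Rp$. Write $Cp=\mu p$. The identity satisfies (14), so we may test $C_0=C-\mu$. By (9),
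$$Q(C_0x,y,z,w)=\langle C_0v,x\rangle\xi(y)\xi(z)\xi(w),$$
and likewise in the other slots. Pair (14) with $w$, and take $y=z=w=q$ and $x\in p^\perp$. This gives $C_0v\in\mathbb Rp$, which is clearly also sufficient.

Thus $b\in\mathcal C$ is freely determined by
$$r_0=-b(p,q),\qquad B=b|_{F\times F},\qquad\eta=b(q,\cdot)|_F,$$
together with $b(q,q)$ and, if $v$ is spacelike, $b(q,v)$. By (9), $\mathcal I$ is spanned by $\xi^2$ and the symmetric product of $\xi$ with $\langle v,\cdot\rangle$. It accounts exactly for these last entries. So $(r_0,B,\eta)$ are coordinates on $\mathcal C/\mathcal I$.

An automorphism preserves $\mathbb Rp$, so by (10) it maps $(p,v)$ to $\pm(p,v)$. The map $-1$ acts trivially on forms. The isometries fixing $p$ and $v$ form the group $\operatorname{Iso}(F)=\mathrm O(F)\ltimes F$, whose element $g_{U,u}$ acts by
$$q\mapsto q-u-\tfrac12\langle u,u\rangle p,\qquad x\mapsto Ux+\langle u,Ux\rangle p\quad(x\in F).$$
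Pulling back $b$ gives
$$(r_0,B,\eta)\cdot g_{U,u}=\big(r_0,\ U^*B,\ U^*(\eta-B(u,\cdot)-\langle u,\cdot\rangle r_0)\big).\tag{15}$$

**The non-solvable case.** Derivations preserve $\mathfrak r$, so skew ones preserve $\mathfrak r^\perp$. Hence $Cp=\mu p$ again. Regard $A=\{e\,e\,\cdot\}$ and $S=\{e\cdot e\}$ as operators on $T$.

Taking $x=y=z=e$ in (14) gives $(2A-S)Ce=\kappa Ce$. By (11), $Ce$ lies in $\mathbb Re\oplus\mathbb Rp\oplus\hat V\oplus W$, where $A+S$ is invertible. So
$$Ce=(A+S)y=\big(L(e,y)+L(y,e)\big)e$$
for some $y$. Modulo $\mathcal I$ we may therefore assume $Ce=0$. Then $\mu=\langle Cp,e\rangle=0$, the operator $C$ preserves $E$, and (14) gives
$$CA=AC,\qquad CS=-SC.$$
Conversely, by (6), (7) and (13), each self-adjoint operator on $E$ with these two properties, extended by zero, satisfies (14).

For arbitrary $C$ satisfying (14), let $\bar C$ be the operator induced on $p^\perp/\mathbb Rp$. The map $C\mapsto\bar C-(\mu/\kappa)A$ is canonical. It kills $\mathcal I$, and it equals $C|_E$ on the representatives just chosen. By (11), it identifies $\mathcal C/\mathcal I$ with the space of triples
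$$(B_1,B_2,B)\in(V\otimes\hat V)^*\oplus S^2W^*\oplus S^2F^* .$$
Automorphisms act on $E$ by isometries commuting with $A$ and $S$. By (13), every such isometry extends to an automorphism fixing $e$ and $p$. So the acting group is $\mathrm O(V)\times\mathrm O(\hat V)\times\mathrm O(W)\times\mathrm O(F)$.

We now take all these data with values in $R$, and identify $\operatorname{Hom}(F,R)$ with $F\otimes R$. The following notions are those of [K2].

**Definition 5.8.** In the abelian case, $b\in S^2(T,R)$ is *decomposable* if it splits with $T'\oplus R'\ne0$. In the other cases, the data are *decomposable* if $B$ splits along some $F=F'\oplus F''$ and $R=R'\oplus R''$, and in addition:

- in the solvable case, $r_0\in R'$ and $\eta-B(u,\cdot)-\langle u,\cdot\rangle r_0\in F'\otimes R'$ for some $u\in F''$;
- in the non-solvable case, $B_1$ and $B_2$ take values in $R'$.

**Theorem 5.9** (Kath). *Every full weak triple of Lorentz type without simple ideals is a normal extension of some $\mathfrak d\oplus\mathfrak a_0$ from Theorem 5.5 by a vector space $R$. For fixed $\mathfrak d$, $\mathfrak a_0$ and $R$, the isomorphism classes of full and indecomposable normal extensions correspond bijectively to the indecomposable elements of the following orbit spaces.*

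(i) *For item 1:*
$$S^2(T,R)\big/\big(\mathrm O(T)\times\mathrm{GL}(R)\big).$$

(ii) *For items 2 and 3, with the action (15):*
$$\big(R\oplus S^2(F,R)\oplus F\otimes R\big)\big/\big(\operatorname{Iso}(F)\times\mathrm{GL}(R)\big).$$

(iii) *For items 4 and 5:*
$$\big(\operatorname{Hom}(V\otimes\hat V,R)\oplus S^2(W,R)\oplus S^2(F,R)\big)\big/\big(\mathrm O(V)\times\mathrm O(\hat V)\times\mathrm O(W)\times\mathrm O(F)\times\mathrm{GL}(R)\big).$$

*Proof.* By Lemma 5.6 and the three computations above, these orbit spaces classify all normal extensions. It remains to compare Definition 5.8 with Lemma 5.7.

In (i) we have $N=T$, and one summand of any orthogonal decomposition of $T$ is spacelike. So the two conditions agree.

In (ii), the spacelike subspaces of $N=\mathbb Rp\oplus F$ are the spaces $g_{1,u}F''$ with $F''\subset F$ and $u\in F''$. A class has a representative that splits with $T''=F''$ exactly when $B$ splits, $r_0\in R'$ and $\eta\in F'\otimes R'$. For sufficiency, choose the representative whose entries $b(q,q)$ and, for spacelike $v$, $b(q,v)$ vanish. Applying (15) gives Definition 5.8.

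In (iii) we have $N=F$. If $b$ splits with $T''\subset F$, then $b(p,e)\in R'$. As $A$ vanishes on $F$, the data $(B_1,B_2,B)$ are decomposable. Conversely, for decomposable data, the representative with $b(e,\cdot)=0$ splits. ∎
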